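\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Infinitary purity and strong submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that, over any ring, the infinitary purities are cofinal among the relations which make the class of all modules an abstract elementary class and for which direct summands are strong submodules. This answers a question of Hyttinen, Mazari-Armida and Paolini. The proof rests on a theorem of Lazard type: an embedding reflects all infinitary positive primitive formulas with finite strings of quantifiers if and only if it can be obtained from split embeddings by means of directed unions. As an application, the relations with the amalgamation property are shown to be exactly the relative purities defined by classes of pure-injective modules. In particular, purity is the strongest of them.
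\end{abstract}

\maketitle

Purity is the notion of submodule which is commonly used to turn a class of modules into an abstract elementary class. It is not the only possible one: RD-purity will do, and so will some relations which are strictly stronger than purity. In \cite{HMP26} T.~Hyttinen, M.~Mazari-Armida and G.~Paolini gather these choices in a single lattice $\mathcal{L}_R$. Its members are the relations which make the class of all $R$-modules an abstract elementary class and for which every direct summand is a strong submodule. The stronger a relation is, the higher it stands in the lattice. By means of positive primitive formulas with infinite conjunctions, these authors define members $\leq^{(\kappa,\alpha)}$ of $\mathcal{L}_R$ which lie above purity, and they find in $\mathcal{L}_{\mathbb{Z}}$ a chain which is a proper class. They leave open whether this chain is cofinal; the question is recalled in \cite{CaPa26}. So the problem is to decide whether every relation which satisfies the axioms is implied by an infinitary purity, although these axioms do not mention any formula.

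We prove that this is the case over every ring. Section~\ref{S:depth} contains preliminary results on the purity of depth $\alpha$. In section~\ref{S:lazard} (Theorem~\ref{T:lazard}) we show that the embeddings which are strong for all the members of $\mathcal{L}_R$ are those which are pure of every depth. They are described as direct limits, in the manner of Lazard's theorem on flat modules \cite{Laz69}. In section~\ref{S:cofinal} (Theorem~\ref{T:cofinal}) we deduce that a relation with L\"owenheim--Skolem number $\lambda$ contains the purity of depth $\alpha$ for some $\alpha<(2^{\lambda})^+$. Cofinality follows (Corollary~\ref{C:cofinal}). The closest general results are due to D.~Kueker \cite{Kue08} and to S.~Shelah and A.~Villaveces \cite{ShVi22}: in an abstract elementary class with L\"owenheim--Skolem number $\lambda$, substructures which are elementary for $L_{\infty,\lambda^+}$ are strong, and the size of the formulas can be bounded. These results need negations and strings of $\lambda$ quantifiers. Kueker obtains finite strings when $\lambda=\aleph_0$ under the additional hypothesis of finite character. Here the formulas are positive, the strings are finite, $\lambda$ is arbitrary and finite character is not assumed.

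It is shown in \cite{HMP26} that amalgamation holds for many relations below purity. It is also shown there that, for $R=\mathbb{Z}$, it fails for the relations which are defined by infinitary positive primitive formulas and which lie above a certain strengthening of purity. In section~\ref{S:amal} we use Theorem~\ref{T:lazard} to determine, over any ring, all the members of $\mathcal{L}_R$ with the amalgamation property (Theorem~\ref{T:amal}). Each of them lies below purity.

Throughout, $R$ is an associative ring with identity, $\rho=|R|+\aleph_0$, modules are unitary left $R$-modules, and $A\leq B$ means that $A$ is a submodule of $B$. Given a relation $\preccurlyeq$ between modules, $A$ is called a \textbf{strong submodule} of $B$ if $A\preccurlyeq B$, and a monomorphism with strong image is called a \textbf{strong embedding}. The relation $\preccurlyeq$ belongs to $\mathcal{L}_R$ if it has the following properties.
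\begin{itemize}
\item[(S1)] It is reflexive, transitive and invariant under isomorphisms, and $A\preccurlyeq B$ implies $A\leq B$.
\item[(S2)] If $A$ is a direct summand of $B$, then $A\preccurlyeq B$.
\item[(S3)] If $A\leq B\leq C$, $A\preccurlyeq C$ and $B\preccurlyeq C$, then $A\preccurlyeq B$.
\item[(S4)] If $(A_i)_{i\in I}$ is a directed family with $A_i\preccurlyeq A_j$ for $i\leq j$, then each $A_i$ is strong in $\bigcup_{j\in I}A_j$.
\item[(S5)] If, in addition, each $A_i$ is strong in $B$, then $\bigcup_{i\in I}A_i\preccurlyeq B$.
\item[(S6)] There is a cardinal $\lambda\geq\rho$ such that every subset $X$ of a module $B$ is contained in some $A\preccurlyeq B$ with $|A|\leq|X|+\lambda$.
\end{itemize}
The least such $\lambda$ is the \textbf{L\"owenheim--Skolem number} of $\preccurlyeq$. Usually (S4) and (S5) are stated for continuous chains; it is well known that this is equivalent \cite[Chapter I, \S1]{She09}. The order of $\mathcal{L}_R$ is the reverse inclusion. Thus a chain is \textbf{cofinal} if every member of $\mathcal{L}_R$ contains one of its terms.

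The \textbf{infinitary pp-formulas} are defined by induction, as in \cite{HMP26}. Each of them has finitely many free variables. The formulas of $\Lambda_0$ are the equations $r_1x_1+\dots+r_nx_n=0$. Those of $\Lambda_{\alpha+1}$ have the form
\[\exists\bar y\ \bigwedge_{\psi\in\Psi}\psi(\bar x,\bar y),\]
where $\bar y$ is a finite, possibly empty, tuple and $\Psi$ is a set of formulas of $\Lambda_{\alpha}$. If $\alpha$ is a limit ordinal or $\infty$, then $\Lambda_{\alpha}=\bigcup_{\beta<\alpha}\Lambda_{\beta}$. We get $\Lambda_{\alpha}^{\kappa}$ by requiring $|\Psi|<\kappa$ at each step. Homomorphisms preserve all these formulas, and up to equivalence $\Lambda_{\alpha}^{\kappa}$ increases with $\alpha$ and $\kappa$. A submodule $A$ of $B$ \textbf{reflects} a formula if each tuple of $A$ which satisfies it in $B$ also satisfies it in $A$. We write $A\leq^{(\kappa,\alpha)}B$ if $A$ reflects all the formulas of $\Lambda_{\alpha}^{\kappa}$.

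The ordinary \textbf{pp-formulas} are those of $\Lambda_1^{\aleph_0}$, and a submodule is \textbf{pure} if it reflects them. We use the following classical facts, for which we refer to \cite{War69} and \cite[Chapters 2 and 4]{Pre88}. Each subset $X$ of a module lies in a pure submodule of cardinality at most $|X|+\rho$. Each module is a pure submodule of a pure-injective module. It is also the quotient of a direct sum of finitely presented modules by a pure submodule, and such direct sums are projective relative to pure-exact sequences. Finally, $N$ is pure-injective if and only if every finitely solvable system of linear equations with constants in $N$ is solvable in $N$. This holds if and only if every family of cosets of pp-definable subgroups of $N$ with the finite intersection property has a common element.

\section{Purity of depth $\alpha$.}
\label{S:depth}

We first translate the formulas into a property of extension of homomorphisms. This is the positive, one-sided form of Karp's back-and-forth method \cite{Kar65}.

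A \textbf{partial map} from $B$ to $M$ is a homomorphism $f:F\rightarrow M$, where $F$ is a finitely generated submodule of $B$. Let $E_0(B,M)$ be the set of all partial maps. We put $f:F\rightarrow M$ in $E_{\alpha+1}(B,M)$ if, for every finitely generated $F'$ with $F\leq F'\leq B$, some extension $F'\rightarrow M$ of $f$ lies in $E_{\alpha}(B,M)$. If $\alpha$ is a limit ordinal or $\infty$, then $E_{\alpha}(B,M)=\bigcap_{\beta<\alpha}E_{\beta}(B,M)$. By taking $F'=F$ we see that these sets decrease.

A set $S$ of partial maps from $B$ to $M$ is an \textbf{extension system} if, for every $f:F\rightarrow M$ in $S$ and every finitely generated $F'$ with $F\leq F'\leq B$, some extension $F'\rightarrow M$ of $f$ lies in $S$.

\begin{lemma}
\label{L:rank}
Let $B$ and $M$ be modules and $\alpha$ an ordinal. Then:
\begin{enumerate}
\item $E_{\alpha}(B,M)$ is closed under restriction to finitely generated submodules.
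\item $E_{\infty}(B,M)$ is the largest extension system from $B$ to $M$.
\item Up to equivalence, $\Lambda_{\alpha}$ has at most $\beth_{\alpha}(\rho)$ formulas. If $\kappa\geq\beth_{\alpha}(\rho)$, each of them is equivalent to a formula of $\Lambda_{\alpha}^{\kappa}$.
\item Let $\bar b\in B^n$ and $\bar m\in M^n$, and let $F$ be generated by $\bar b$. There is $f:F\rightarrow M$ in $E_{\alpha}(B,M)$ with $f(\bar b)=\bar m$ if and only if each formula of $\Lambda_{\alpha}$ which is true of $\bar b$ in $B$ is true of $\bar m$ in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $E_{\alpha}$ for $E_{\alpha}(B,M)$. The assertions $(1)$, $(3)$ and $(4)$ are proved by induction, and only the successor steps need an argument.

$(1)$. Let $f:F\rightarrow M$ be in $E_{\alpha+1}$, and let $G\leq F$ and $G\leq G'\leq B$ with $G$ and $G'$ finitely generated. We extend $f$ to $F+G'$ within $E_{\alpha}$, and then we restrict to $G'$.

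$(2)$. The sets $E_{\alpha}$ are constant from some ordinal $\gamma$ on, and the equality $E_{\gamma}=E_{\gamma+1}$ says that $E_{\infty}$ is an extension system. By induction, any extension system is contained in every $E_{\alpha}$.

$(3)$. Up to equivalence, a formula of $\Lambda_{\alpha+1}$ depends only on $\bar y$ and on the set of equivalence classes of the members of $\Psi$. This gives at most $2^{\beth_{\alpha}(\rho)}$ possibilities, and we may assume that $|\Psi|\leq\beth_{\alpha}(\rho)<\beth_{\alpha+1}(\rho)$.

$(4)$. Let $f\in E_{\alpha+1}$ with $f(\bar b)=\bar m$, and suppose that $(\bar b,\bar d)$ satisfies $\Psi\subseteq\Lambda_{\alpha}$ in $B$. We extend $f$ to a map $f'\in E_{\alpha}$ on the submodule generated by $\bar b$ and $\bar d$. Then $(\bar m,f'(\bar d))$ satisfies $\Psi$ in $M$.

Conversely, suppose that the condition on $\Lambda_{\alpha+1}$ holds. Since equations are preserved, $\bar b\mapsto\bar m$ defines a homomorphism $f:F\rightarrow M$. Let $F'$ be generated by $\bar b$ and a finite tuple $\bar d$. By $(3)$ there is a set $\Psi$ of representatives of the formulas of $\Lambda_{\alpha}$ which are true of $(\bar b,\bar d)$. Then $\exists\bar y\bigwedge\Psi$ is true of $\bar m$, say with witness $\bar c$. By the induction hypothesis, $(\bar b,\bar d)\mapsto(\bar m,\bar c)$ defines an extension of $f$ which lies in $E_{\alpha}$.
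\end{proof}

\bigskip
We say that a submodule $A$ of $B$ is \textbf{pure of depth $\alpha$}, and we write $A\leq_{\alpha}B$, if the inclusion $F\rightarrow A$ lies in $E_{\alpha}(B,A)$ for every finitely generated $F\leq A$. For $\alpha=\infty$ we say that $A$ is \textbf{$\infty$-pure} in $B$. By Lemma~\ref{L:rank}, $A\leq_{\alpha}B$ means that $A$ reflects the formulas of $\Lambda_{\alpha}$. So, for an ordinal $\alpha$,
\begin{equation}
\label{E:same}
A\leq_{\alpha}B\iff A\leq^{(\kappa,\alpha)}B\qquad\text{whenever }\kappa\geq\beth_{\alpha}(\rho).
\end{equation}
The next proposition belongs to the setting of \cite{HMP26}. We include its short proof.

\begin{proposition}
\label{P:member}
For each ordinal $\alpha$, the relation $\leq_{\alpha}$ belongs to $\mathcal{L}_R$, and its L\"owenheim--Skolem number is at most $\beth_{\alpha}(\rho)$.
\end{proposition}
\begin{proof}
Since the formulas have finitely many free variables and are preserved by homomorphisms, (S1), (S2), (S3) and (S5) are immediate.

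For (S4), let $A=\bigcup_{i\in I}A_i$. We show by induction on $\beta\leq\alpha$ that every $A_i$ reflects $\Lambda_{\beta}$ in $A$. Suppose that $\bar a$ is in $A_i$ and that $(\bar a,\bar c)$ satisfies $\Psi\subseteq\Lambda_{\beta}$ in $A$, where $\beta<\alpha$. Choose $j\geq i$ such that $\bar c$ is in $A_j$. By the induction hypothesis $\bar a$ satisfies $\exists\bar y\bigwedge\Psi$ in $A_j$. Hence it does so in $A_i$, because $A_i\leq_{\alpha}A_j$.

For (S6), we choose representatives of the formulas of each $\Lambda_{\beta+1}$ with $\beta<\alpha$. We close $X$ under the module operations and under the choice of witnesses in $B$ for these formulas. We get a submodule of cardinality at most $|X|+\beth_{\alpha}(\rho)$. By induction on $\beta\leq\alpha$, it reflects $\Lambda_{\beta}$.
\end{proof}

\section{Submodules which are strong for every relation.}
\label{S:lazard}

This section is devoted to the following theorem. Its third condition does not involve (S6).

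\begin{theorem}
\label{T:lazard}
For a submodule $A$ of a module $B$, the following assertions are equivalent:
\begin{enumerate}
\item $A$ is $\infty$-pure in $B$.
\item There exist a directed family $(T_J)_{J\in\mathcal{J}}$ of modules, where $T_J$ is a direct summand of $T_{J'}$ whenever $J\leq J'$, and a directed subset $\mathcal{J}'$ of $\mathcal{J}$, such that $B$ is a direct summand of $T=\bigcup_{J\in\mathcal{J}}T_J$ and $A$ is a direct summand of $T'=\bigcup_{J\in\mathcal{J}'}T_J$.
\item $A\preccurlyeq B$ for every relation $\preccurlyeq$ which satisfies $\mathrm{(S1)}$--$\mathrm{(S5)}$.
\item $A\preccurlyeq B$ for every $\preccurlyeq$ in $\mathcal{L}_R$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(3)$. By (S2) and (S4) each $T_J$ is strong in $T$. So $T'\preccurlyeq T$ by (S5). From (S2) and transitivity we get $A\preccurlyeq T$ and $B\preccurlyeq T$. We conclude by (S3).

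$(3)\Rightarrow(4)$ is trivial, and $(4)\Rightarrow(1)$ is a consequence of Proposition~\ref{P:member}.
\end{proof}

\bigskip
For the remaining implication we unfold $B$ into a tree of finitely generated submodules. Unfoldings of this kind are familiar in finite model theory (see \cite{FeVa98}), and Walker's groups $P_{\beta}$ \cite{Wal74} are built in a similar way.

\begin{lemma}
\label{L:tree}
Let $F$ be a finitely generated submodule of $B$. There exists a module $U_F$, containing $F$, such that:
\begin{enumerate}
\item the inclusion $F\rightarrow B$ extends to a homomorphism $\pi_F:U_F\rightarrow B$;
\item the inclusion $F\rightarrow U_F$ belongs to $E_{\infty}(B,U_F)$;
\item for any module $M$, each $f:F\rightarrow M$ in $E_{\infty}(B,M)$ extends to $U_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the finite sequences $s=(F_0,\dots,F_n)$ of finitely generated submodules of $B$ with $F=F_0\leq\dots\leq F_n$, and put $F_s=F_n$. We call $t$ a successor of $s$ if it is obtained from $s$ by adding one term. Let $U_F$ be the quotient of the external direct sum $\bigoplus_sF_s$ in which each $x\in F_s$ is identified with the same element of $F_t$, for every successor $t$ of $s$. Let $u_s:F_s\rightarrow U_F$ be the natural maps. A homomorphism $U_F\rightarrow M$ is the same thing as a family of homomorphisms $f_s:F_s\rightarrow M$ such that $f_t$ extends $f_s$ whenever $t$ is a successor of $s$.

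The inclusions $F_s\rightarrow B$ form such a family. They define $\pi_F$, and they show that $u_{(F)}$ is injective. We identify $F$ with its image, and $(1)$ holds. The maps $u_s$ form an extension system from $B$ to $U_F$, whence $(2)$ by Lemma~\ref{L:rank}. For $(3)$ we put $f_{(F)}=f$. Since $E_{\infty}(B,M)$ is an extension system, we can choose the other maps $f_s$ in it, by induction on the length of $s$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:lazard}]
$(1)\Rightarrow(2)$. We let $F$ range over the finitely generated submodules of $B$ and we put
\[T=B\oplus\bigoplus_F\,(U_F/F).\]
The map $U_F\rightarrow T$ which sends $u$ to $\pi_F(u)+(u+F)$ is injective, and on $F$ it is the inclusion into $B$. We identify $U_F$ with its image. Then $T=\sum_FU_F$, because this sum contains $B$ and projects onto $\bigoplus_F(U_F/F)$.

Homomorphisms can be glued as follows.
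\begin{itemize}
\item[$(*)$] Let $C\leq B$, let $f:C\rightarrow M$ be a homomorphism, and let $\mathcal{G}$ be a set of finitely generated submodules of $C$. For each $F\in\mathcal{G}$ let $g_F:U_F\rightarrow M$ be a homomorphism which agrees with $f$ on $F$. Then the $g_F$ have a common extension to $\sum_{F\in\mathcal{G}}U_F$.
\end{itemize}
Indeed, suppose that $\sum_{F\in\mathcal{G}}v_F=0$, with $v_F\in U_F$ almost all zero. The component of this sum in $U_F/F$ is $v_F+F$, so $v_F\in F$ for each $F$. Hence $\sum g_F(v_F)=f(\sum v_F)=0$.

Let $\mathcal{J}$ be the set of all finite sets $J$ of finitely generated submodules of $B$ which have a greatest element $F_J$. It is directed by inclusion. We put $T_J=\sum_{F\in J}U_F$. The union of these modules is $T$, and $B$ is a direct summand of $T$.

Let $J\subseteq J'$. By Lemma~\ref{L:tree}(2), the inclusion $F_J\rightarrow U_{F_J}$ extends to a map $f:F_{J'}\rightarrow U_{F_J}$ of $E_{\infty}(B,U_{F_J})$. If $F\in J'\setminus J$, the restriction of $f$ to $F$ is again in $E_{\infty}(B,U_{F_J})$. So it extends to $g_F:U_F\rightarrow U_{F_J}\leq T_J$ by Lemma~\ref{L:tree}(3). If $F\in J$, let $g_F:U_F\rightarrow T_J$ be the inclusion. It agrees with $f$ on $F$ because $F\leq F_J$. By $(*)$ we obtain a homomorphism $T_{J'}\rightarrow T_J$ which is the identity on $T_J$. Hence $T_J$ is a direct summand of $T_{J'}$.

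Finally, let $\mathcal{J}'=\{J\in\mathcal{J}\mid F_J\leq A\}$. It is directed, and $T'=\sum_{F\leq A}U_F$ contains $A$. If $F\leq A$, the inclusion $F\rightarrow A$ is in $E_{\infty}(B,A)$ by $(1)$. So it extends to $g_F:U_F\rightarrow A$. By applying $(*)$ to the identity of $A$ we get a retraction of $T'$ onto $A$.
\end{proof}

\bigskip
A submodule $A$ of $B$ is \textbf{locally split} (or strongly pure \cite{Zim02}) if each finitely generated submodule of $A$ is fixed pointwise by some homomorphism $B\rightarrow A$.

\begin{corollary}
\label{C:split}
Let $\preccurlyeq$ be in $\mathcal{L}_R$ and $A\leq B$. Then $A\preccurlyeq B$ if $A$ is locally split in $B$, or if $A$ is an $L_{\infty,\omega}$-elementary substructure of $B$. When $B$ is countably generated, $A$ is strong in $B$ for all the members of $\mathcal{L}_R$ if and only if it is locally split in $B$.
\end{corollary}
\begin{proof}
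The restrictions of a homomorphism $B\rightarrow A$ to the finitely generated submodules form an extension system, and the formulas of $\Lambda_{\infty}$ belong to $L_{\infty,\omega}$. So $A$ is $\infty$-pure in both cases. If $B$ is countably generated, each map of $E_{\infty}(B,A)$ extends to $B$, by adding the generators one at a time. Now we apply Theorem~\ref{T:lazard}.
\end{proof}

\section{Cofinality of the infinitary purities.}
\label{S:cofinal}

Theorem~\ref{T:lazard} identifies the intersection of all the members of $\mathcal{L}_R$. In this section we show that, for a given member, a bounded depth is already sufficient.

\begin{theorem}
\label{T:cofinal}
Let $\preccurlyeq$ be a member of $\mathcal{L}_R$ whose L\"owenheim--Skolem number is at most $\lambda$. There exists an ordinal $\alpha<(2^{\lambda})^+$ such that $A\leq_{\alpha}B$ implies $A\preccurlyeq B$.
\end{theorem}

The proof combines Theorem~\ref{T:lazard} with the counting argument by which Morley \cite{Mor65} and Lopez-Escobar \cite{Lop66} showed that well-orderings are not definable. We fix $\preccurlyeq$ and $\lambda$, and we put $\theta=(2^{\lambda})^+$.

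By a \textbf{triple} we mean $(A,B,S)$, where $A\leq B$, $|B|\leq\lambda$ and $S\subseteq E_0(B,A)$. It is \textbf{$\beta$-realizable} if there exist modules $A'\leq_{\beta}B'$ such that
\[A\preccurlyeq A',\qquad B\preccurlyeq B',\qquad S\subseteq E_{\beta}(B',A').\]
This property is invariant under isomorphisms of triples, and it passes to smaller ordinals. A triple is \textbf{good} if it is $\beta$-realizable for every $\beta<\theta$.

Since $\lambda\geq\rho$, there are at most $\lambda$ partial maps between two modules of cardinality at most $\lambda$. So there are at most $2^{\lambda}$ triples up to isomorphism. For a fixed $B$ with $|B|\leq\lambda$, there are also at most $2^{\lambda}$ triples $(A_1,B_1,S_1)$ with $B\leq B_1$, up to isomorphisms which fix $B$ pointwise.

\begin{lemma}
\label{L:step}
For each good triple $(A,B,S)$ there exists a good triple $(A_1,B_1,S_1)$ such that:
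\begin{enumerate}
\item $A\preccurlyeq A_1$ and $B\preccurlyeq B_1$;
\item $S_1$ contains the inclusion $F\rightarrow A_1$ for each finitely generated $F\leq A_1$;
\item if $f:F\rightarrow A$ is in $S$ and $F\leq F'\leq B$ with $F'$ finitely generated, then $S_1$ contains an extension $F'\rightarrow A_1$ of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta<\theta$, and let $A'$ and $B'$ show that $(A,B,S)$ is $(\beta+1)$-realizable. For each pair $(f,F')$ as in $(3)$ we choose an extension $F'\rightarrow A'$ of $f$ in $E_{\beta}(B',A')$. There are at most $\lambda$ such pairs. By (S6) there exists $A_1\preccurlyeq A'$, of cardinality at most $\lambda$, which contains $A$ and the images of the chosen extensions. Likewise there exists $B_1\preccurlyeq B'$, of cardinality at most $\lambda$, which contains $B+A_1$. Let $S_1$ consist of the maps of $E_{\beta}(B',A')$ whose domain is contained in $B_1$ and whose image is contained in $A_1$.

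Then $(1)$ follows from (S3), $(2)$ follows from $A'\leq_{\beta}B'$, and $(3)$ holds by construction. Moreover, $(A_1,B_1,S_1)$ is $\beta$-realizable.

Now we let $\beta$ vary. The cardinal $\theta$ is regular and greater than $2^{\lambda}$. So, up to an isomorphism which fixes $B$ pointwise, one and the same triple is obtained for an unbounded set of ordinals $\beta<\theta$. This triple is good and it satisfies $(1)$--$(3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cofinal}]
Suppose that, for each $\beta<\theta$, there exist $A^{\beta}\leq_{\beta}B^{\beta}$ such that $A^{\beta}$ is not strong in $B^{\beta}$.

By (S6) and (S3), the strong submodules of $A^{\beta}$ of cardinality at most $\lambda$ form a directed family with strong inclusions, whose union is $A^{\beta}$. By (S5) one of them, say $A_0^{\beta}$, is not strong in $B^{\beta}$. Let $B_0^{\beta}\preccurlyeq B^{\beta}$ contain $A_0^{\beta}$ and have cardinality at most $\lambda$. By transitivity $A_0^{\beta}$ is not strong in $B_0^{\beta}$. The triple $(A_0^{\beta},B_0^{\beta},\emptyset)$ is $\beta$-realizable, and one isomorphism class occurs for an unbounded set of $\beta<\theta$. Hence there exists a good triple $(A_0,B_0,S_0)$ such that $A_0$ is not strong in $B_0$.

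By iterating Lemma~\ref{L:step} we get a sequence of triples $(A_n,B_n,S_n)_{n\in\mathbb{N}}$. Condition $(3)$ with $F'=F$ gives $S_n\subseteq S_{n+1}$. Let $A$, $B$ and $S$ be the unions of the three sequences. Let $f:F\rightarrow A$ be in $S$ and let $F\leq F'\leq B$ with $F'$ finitely generated. For $n$ large enough we have $f\in S_n$ and $F'\leq B_n$, so $S_{n+1}$ contains an extension of $f$ to $F'$. Thus $S$ is an extension system from $B$ to $A$. By condition $(2)$ it contains the inclusion of each finitely generated submodule of $A$.

Consequently $A$ is $\infty$-pure in $B$, and $A\preccurlyeq B$ by Theorem~\ref{T:lazard}. By (S4) we have $A_0\preccurlyeq A$ and $B_0\preccurlyeq B$. So $A_0\preccurlyeq B_0$ by transitivity and (S3). This is a contradiction.
\end{proof}

\bigskip
The next corollary answers the question of \cite{HMP26}.

\begin{corollary}
\label{C:cofinal}
Let $\preccurlyeq$, $\lambda$ and $\theta=(2^{\lambda})^+$ be as above. If $\kappa\geq\beth_{\theta}$ and $\theta\leq\alpha\leq\infty$, then $A\leq^{(\kappa,\alpha)}B$ implies $A\preccurlyeq B$.

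Hence, over any ring, the chain of the relations $\leq^{(\kappa,\infty)}$ is cofinal in $\mathcal{L}_R$. So is every chain of relations $\leq^{(\kappa,\alpha)}$ along which both $\kappa$ and $\alpha$ tend to infinity.
\end{corollary}
\begin{proof}
Let $\gamma<\theta$ be given by Theorem~\ref{T:cofinal}. Since $\rho\leq\beth_{\lambda}$, we have $\beth_{\gamma}(\rho)\leq\beth_{\lambda+\gamma}<\kappa$. If $A\leq^{(\kappa,\alpha)}B$, then $A\leq^{(\kappa,\gamma)}B$, and therefore $A\leq_{\gamma}B$ by \eqref{E:same}.
\end{proof}

\begin{corollary}
\label{C:top}
For a ring $R$, the following assertions are equivalent:
\begin{enumerate}
\item $\mathcal{L}_R$ is a set.
\item There is an ordinal $\alpha$ such that $\leq_{\alpha}$ and $\leq_{\infty}$ coincide.
\item $\mathcal{L}_R$ has a greatest element.
\item $\mathcal{L}_R$ has a maximal element.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)\Rightarrow(2)$. The chain $(\leq_{\alpha})_{\alpha}$ must be eventually constant.

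$(2)\Rightarrow(3)$ follows from Proposition~\ref{P:member} and Theorem~\ref{T:lazard}, and $(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(2)$. By Theorem~\ref{T:cofinal} a maximal element contains $\leq_{\beta}$ for all large $\beta$. So it is equal to each of these relations.

$(2)\Rightarrow(1)$. By Theorem~\ref{T:lazard} each member of $\mathcal{L}_R$ contains $\leq_{\alpha}$. So its L\"owenheim--Skolem number is at most $\mu=\beth_{\alpha}(\rho)$. By \cite[Section 3]{HMP26} there are at most $2^{2^{\mu}}$ members with this property.
\end{proof}

\begin{remark}
\textnormal{These conditions hold if $R$ is left pure semisimple, since pure submodules are then direct summands. They fail for $R=\mathbb{Z}$ by \cite{HMP26}. So $\mathcal{L}_{\mathbb{Z}}$ has no maximal element, and the ordinal $\alpha$ of Theorem~\ref{T:cofinal} cannot be chosen independently of $\lambda$. We do not know whether $(2^{\lambda})^+$ can be replaced by $\lambda^+$.}
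\end{remark}

\section{Relations with the amalgamation property.}
\label{S:amal}

Recall that $\preccurlyeq$ has the \textbf{amalgamation property} if, for any strong embeddings $e_1:A\rightarrow B_1$ and $e_2:A\rightarrow B_2$, there exist strong embeddings $g_1:B_1\rightarrow N$ and $g_2:B_2\rightarrow N$ with $g_1e_1=g_2e_2$.

If $\mathcal{N}$ is a class of modules, we write $A\leq_{\mathcal{N}}B$ when $A\leq B$ and each homomorphism from $A$ to a member of $\mathcal{N}$ extends to $B$. The empty class gives the submodule relation, the RD-injective modules give RD-purity, and the pure-injective modules give purity.

\begin{theorem}
\label{T:amal}
For a relation $\preccurlyeq$ between $R$-modules, the following assertions are equivalent:
\begin{enumerate}
\item $\preccurlyeq$ belongs to $\mathcal{L}_R$ and has the amalgamation property.
\item $\preccurlyeq$ belongs to $\mathcal{L}_R$, and the pushout of a strong embedding along any homomorphism is a strong embedding.
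\item $\preccurlyeq$ is equal to $\leq_{\mathcal{N}}$ for some class $\mathcal{N}$ of pure-injective modules.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$. The pushout of two strong embeddings is an amalgam.

$(3)\Rightarrow(2)$. The properties (S1), (S2) and (S3) are clear. Pure submodules are strong, whence (S6). The problem of extending a homomorphism with values in $N\in\mathcal{N}$ is a system of linear equations with constants in $N$. It has one unknown for each element of the larger module, and its equations express the linearity and the prescribed values. In the situation of (S4), a finite subsystem only involves elements of some $A_j$. In that of (S5), it only involves the prescribed values on some $A_i$. In both cases the system is finitely solvable, so it is solvable. The assertion on pushouts follows from their universal property.
\end{proof}

\bigskip
The proof of $(1)\Rightarrow(3)$ requires three lemmas. In each of them $\preccurlyeq$ is a member of $\mathcal{L}_R$ with the amalgamation property. Theorem~\ref{T:lazard} is used in the first one.

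\begin{lemma}
\label{L:pure}
If $A$ is a pure submodule of $B$, there exists a homomorphism $h:B\rightarrow N$ whose restriction to $A$ is a strong embedding.
\end{lemma}
\begin{proof}
Let $q:P\rightarrow B/A$ be an epimorphism with pure kernel $K$, where $P$ is a direct sum of finitely presented modules. Since $A$ is pure, $q$ lifts to $v:P\rightarrow B$. Then $v(K)\leq A$, and the map $(a,p)\mapsto a+v(p)$ is an epimorphism $A\oplus P\rightarrow B$ with kernel $\{(-v(k),k)\mid k\in K\}$.

Each finitely generated $F\leq K$ is contained in a finitely presented direct summand $P_0$ of $P$. By purity there is a homomorphism $P_0\rightarrow K$ which fixes $F$ pointwise. So $K$ is locally split in $P$, and $A\oplus K$ is locally split in $A\oplus P$. By Corollary~\ref{C:split} the inclusion $i:A\oplus K\rightarrow A\oplus P$ is a strong embedding. So is $i\sigma$, where $\sigma$ is the automorphism $(a,k)\mapsto(a+v(k),k)$ of $A\oplus K$.

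By amalgamation there exist strong embeddings $g_1,g_2:A\oplus P\rightarrow N$ such that
\[g_1(a+v(k),k)=g_2(a,k)\qquad\text{for all }a\in A,\ k\in K.\]
We put $e(a)=g_1(a,0)$. Then $e:A\rightarrow N$ is a strong embedding by (S2), and $g_2(0,k)-g_1(0,k)=e(v(k))$ for $k\in K$. Therefore the homomorphism
\[(a,p)\longmapsto e(a)+g_2(0,p)-g_1(0,p)\]
vanishes on each $(-v(k),k)$. It induces a homomorphism $h:B\rightarrow N$ which extends $e$.
\end{proof}

\begin{lemma}
\label{L:extend}
Let $A\preccurlyeq B$ and let $f:A\rightarrow C$ be a homomorphism. There exists a strong embedding $e:C\rightarrow N$ such that $ef$ extends to $B$.
\end{lemma}
\begin{proof}
The maps $a\mapsto(a,f(a))$ and $a\mapsto(a,0)$ from $A$ to $A\oplus C$ are split monomorphisms, so they are strong embeddings. Two successive amalgamations with $A\preccurlyeq B$ give a strong embedding $w:A\oplus C\rightarrow N$ and homomorphisms $g_1,g_2:B\rightarrow N$ such that $g_1(a)=w(a,f(a))$ and $g_2(a)=w(a,0)$ for $a\in A$. We put $e(c)=w(0,c)$. Then $g_1-g_2$ extends $ef$.
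\end{proof}

\bigskip
Let $\mathcal{N}$ be the class of the pure-injective modules $N$ such that every homomorphism $A\rightarrow N$ extends to $B$ whenever $A\preccurlyeq B$. In the next proof, pure-injectivity is obtained from a long chain, as for the limit models of \cite{KuMa20}.

\begin{lemma}
\label{L:enough}
Every module $M$ is a strong submodule of a member of $\mathcal{N}$.
\end{lemma}
\begin{proof}
We construct a continuous chain $(N_i)_{i\leq\rho^+}$ with strong inclusions and $N_0=M$. For $i<\rho^+$ let $Q_i$ be a pure-injective module which contains $N_i$ as a pure submodule. We require that:
\begin{itemize}
\item[(a)] the inclusion $N_i\rightarrow N_{i+1}$ extends to a homomorphism $Q_i\rightarrow N_{i+1}$;
\item[(b)] if a finite system of linear equations with constants in $N_i$ is solvable in some $L$ with $N_{i+1}\preccurlyeq L$, then it is solvable in $N_{i+1}$.
\end{itemize}
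Given $N_i$, Lemma~\ref{L:pure} provides a strong extension $N'$ of $N_i$ which satisfies (a). We well-order the finite systems with constants in $N_i$, and we build a continuous chain of strong extensions of $N'$. At each step we pass to a strong extension in which the current system is solvable, if there is one. Let $N_{i+1}$ be the union of this chain. A strong extension of $N_{i+1}$ is a strong extension of each term of the chain, so (b) holds.

Let $N=N_{\rho^+}$. Then $M\preccurlyeq N$, and by (b) $N$ is pure in each of its strong extensions.

Let us show that $N$ is pure-injective. Consider a family of cosets of pp-definable subgroups of $N$ with the finite intersection property. It contains at most one coset of each subgroup, so it can be written $(a_k+\varphi_k(N))_{k\in I}$ with $|I|\leq\rho$. For each finite subfamily we choose a common element, together with witnesses for the corresponding formulas. All these elements and the $a_k$ lie in a single $N_i$ with $i<\rho^+$. Hence the cosets $a_k+\varphi_k(Q_i)$ have the finite intersection property, and so they have a common element. Its image under the homomorphism of (a) belongs to each $a_k+\varphi_k(N)$.

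It follows that $N$ is a direct summand of each of its strong extensions. By Lemma~\ref{L:extend} we conclude that $N\in\mathcal{N}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:amal}]
$(1)\Rightarrow(3)$. By the definition of $\mathcal{N}$, $A\preccurlyeq B$ implies $A\leq_{\mathcal{N}}B$. Conversely, assume that $A\leq_{\mathcal{N}}B$. By Lemma~\ref{L:enough} there exist $N_1,N_2\in\mathcal{N}$ with $B\preccurlyeq N_1$ and a strong embedding $e:A\rightarrow N_2$.

Since $N_1\in\mathcal{N}$, there is $s:N_2\rightarrow N_1$ such that $s(e(a))=a$ for each $a\in A$. Since $N_2\in\mathcal{N}$, the map $e$ extends first to $B$ and then to a homomorphism $t:N_1\rightarrow N_2$. Consider the automorphisms
\[(x,y)\mapsto(x+s(y),y)\qquad\text{and}\qquad(x,y)\mapsto(x,y-t(x))\]
of $N_1\oplus N_2$. The first one sends $(0,e(a))$ to $(a,e(a))$, and the second one sends $(a,e(a))$ to $(a,0)$. As $0\oplus e(A)$ is strong in $N_1\oplus N_2$, so is $A\oplus 0$. But $B\oplus 0$ is strong too. Hence $A\preccurlyeq B$ by (S3).
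\end{proof}

\begin{corollary}
\label{C:purity}
Over any ring, purity is the greatest member of $\mathcal{L}_R$ with the amalgamation property. In particular, amalgamation fails for every relation which lies strictly above purity.
\end{corollary}
\begin{proof}
Purity satisfies condition $(3)$ of Theorem~\ref{T:amal}, and it is contained in each relation which satisfies this condition.
\end{proof}

\begin{example}
\textnormal{Let $R=\mathbb{Z}$. A pure-injective group $N$ is the pure-injective hull of a direct sum of indecomposable groups $N_i$, each of which is divisible, or cyclic of prime power order, or a group of $p$-adic integers. Each $N_i$ is a direct summand of $N$, and $N$ is a direct summand of $\prod_iN_i$. Divisible groups impose no condition. So the members of $\mathcal{L}_{\mathbb{Z}}$ with the amalgamation property are the relations $\leq_{\mathcal{N}}$, where $\mathcal{N}$ is a set of groups of the form $\mathbb{Z}/p^n\mathbb{Z}$ or $\widehat{\mathbb{Z}}_p$.}

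\textnormal{If $X$ is a set of primes and $\mathcal{N}=\{\mathbb{Z}/q\mathbb{Z}\mid q\in X\}$, then $p\mathbb{Z}\leq_{\mathcal{N}}\mathbb{Z}$ if and only if $p\notin X$. Hence exactly $2^{\aleph_0}$ members of the proper class $\mathcal{L}_{\mathbb{Z}}$ have the amalgamation property.}
\end{example}

\end{document}
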